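# Reflected Brownian motion in a wedge and the double sine function: a short proof of the differential classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet-Mélou, Elvey Price, Franceschi, Hardouin and Raschel determined when the Laplace transform of stationary reflected Brownian motion in a wedge is rational, algebraic, D-finite or D-algebraic. We give a short proof of their classification and of their hypergeometric form of the transform. One application of Liouville's theorem shows that each boundary transform is a quotient of four double sine functions. Either these factors telescope in pairs, or an arithmetic progression of poles survives, and this alternative yields the classification. The argument also removes the original assumption on the direction of the drift.

## 1. Introduction

Write $e_a=(\cos a,\sin a)$, and fix angles $\beta,\delta,\varepsilon\in(0,\pi)$. Let $Z$ be a Brownian motion with identity covariance and drift $-e_\theta$ in the wedge spanned by $e_0$ and $e_\beta$. It is reflected in the direction $e_\delta$ on the side $\mathbb R_+e_0$, and in the direction $e_{\beta-\varepsilon}$ on the side $\mathbb R_+e_\beta$. By Brownian scaling, nothing is lost by taking a drift of norm $1$. Our only hypothesis is
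$$\delta-\pi<\beta-\varepsilon<\theta<\delta. \tag{1.1}$$
It says that the reflection vectors span an angle smaller than $\pi$ which contains the opposite of the drift. This is the classical condition for $Z$ to be a semimartingale with a stationary distribution, which is then unique [16, 17]. The relevant parameters are
$$\alpha=\frac{\delta+\varepsilon-\pi}{\beta},\qquad \alpha_1=\frac{2\varepsilon+\theta-\beta-\pi}{\beta},\qquad \alpha_2=\frac{2\delta-\theta-\pi}{\beta}.$$
The last two were introduced in [2], and satisfy $\alpha_1+\alpha_2=2\alpha-1$.

***Nature of the Laplace transform.*** A function is *D-finite* if it satisfies a non-trivial linear differential equation with polynomial coefficients in each of its variables. It is *D-algebraic* if the same is true with polynomial differential equations. Rational functions are algebraic, algebraic functions are D-finite, and D-finite functions are D-algebraic. The problem is to locate in this scale the Laplace transform $\Phi$ of the stationary distribution.

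Dieker and Moriarty [4] characterized the densities that are finite sums of exponentials, for which $\Phi$ is rational. Franceschi and Raschel solved the case $\delta=\varepsilon=\beta$ in [10], and obtained a general Cauchy integral formula in [11]. The full answer, under the additional assumption $0<\theta<\beta$, is due to Bousquet-Mélou, Elvey Price, Franceschi, Hardouin and Raschel [2]. See [8] for a recent survey.

***Main results.*** For $G\subset\mathbb R$, consider the *angle condition*
$$\mathcal A(G):\qquad \alpha\in G\quad\text{or}\quad\{\alpha_1,\alpha_2\}\subset G .$$
With $\mathbb N_0=\{0,1,2,\dots\}$, put
$$\Gamma=\mathbb Z+\frac\pi\beta\,\mathbb Z,\qquad \Gamma_+=\mathbb Z+\frac\pi\beta\,\mathbb N_0 .$$
We prove that the conditions of Table 1 are necessary and sufficient.

| | D-algebraic | D-finite | Algebraic | Rational |
|---|---|---|---|---|
| $\beta/\pi\notin\mathbb Q$ | $\mathcal A(\Gamma)$ | $\mathcal A(\Gamma_+)$ | $\mathcal A(\mathbb Z)$ | $\alpha\in-\mathbb N_0$ |
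| $\beta/\pi\in\mathbb Q$ | always | $\mathcal A(\Gamma)$ | $\mathcal A(\Gamma)$ | $\alpha\in-\mathbb N_0$ |

*Table 1. The classification of $\Phi$.*

For $0<\theta<\beta$ this is the main result of [2]. For the other drifts allowed by (1.1), the authors of [2] expected a similar classification. It turns out to be the same one.

***Tools.*** On the zero set of the kernel, the functional equation for $\Phi$ produces a holomorphic function on a strip, with one symmetry about each edge. Malyuzhinets [24] met a problem of this shape in diffraction by an impedance wedge, and solved it with four copies of one special function. We borrow this idea, using the double sine function [25].

There are two probabilistic precedents. Kuznetsov [21] expressed the Wiener–Hopf factors of stable processes through double gamma functions, which reduce to finite products in the classes found by Doney [5]. Euler's Gamma function plays a comparable role for degenerate reflected Brownian motion in the work of Dreyfus, Flin and Franceschi [6].

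Our parametrization of the kernel is that of [9] and [2]. Gluing the two boundary transforms along the kernel is a classical device [7], and our Liouville step is a relative of the invariant argument of [2, Sec. 5]. The simplification has two sources:

- The *original* half-planes of convergence of the two transforms already cover the strip, apart from at most one point. Their trivial bounds then suffice to identify the transforms.
- The zeros and poles of the resulting formula are explicit, so they need not be counted case by case.

We therefore need neither the boundary value problem and asymptotics of [11], nor decoupling functions, nor Galois theory. No result of [2] is used. Apart from the existence of the process and the functional equation (2.1), we rely only on textbook facts.

***Outline of the paper.*** Section 2 states the results. Sections 3 and 4 deal with the kernel and the double sine function. Section 5 computes the transform and proves that the conditions of Table 1 are sufficient. Sections 6 and 7 prove that they are necessary, and Section 8 finishes the case of rational angles.

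## 2. Preliminaries and main results

### 2.1. Laplace transforms

The process can be written
$$Z_t=Z_0+B_t-te_\theta+L^1_t\,e_{\beta-\varepsilon}+L^2_t\,e_\delta,$$
where $B$ is a standard Brownian motion, and the continuous non-decreasing processes $L^1$ and $L^2$ grow only on $\mathbb R_+e_\beta$ and $\mathbb R_+e_0$ respectively. We take $Z$ stationary. For $p\in\mathbb C^2$ we use the coordinates $x=p\cdot e_0$ and $y=p\cdot e_\beta$, the dot product being bilinear. Set
$$\varphi(x,y)=\Phi(p)=\mathbb E\,e^{p\cdot Z_0},\qquad \varphi_1(y)=\mathbb E\int_0^1e^{y|Z_t|}\,dL^1_t,\qquad \varphi_2(x)=\mathbb E\int_0^1e^{x|Z_t|}\,dL^2_t .$$
Up to positive constant factors and dilations of the variables, these are the functions with the same names in [2].

We use the following standard facts (see [3, Lem. 4.1] and [11, Sec. 1]). The expectations $\mathbb E L^1_1$ and $\mathbb E L^2_1$ are finite. Hence $\varphi_1$ and $\varphi_2$ are bounded and continuous on the closed left half-plane, and holomorphic inside it. For $\Re x\le0$ and $\Re y\le 0$, Itô's formula applied to $e^{p\cdot Z_t}$ gives
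$$\left(\tfrac12\,p\cdot p-p\cdot e_\theta\right)\varphi(x,y)+(p\cdot e_{\beta-\varepsilon})\,\varphi_1(y)+(p\cdot e_\delta)\,\varphi_2(x)=0. \tag{2.1}$$
The coefficient of $\varphi$ is called the *kernel*. All three coefficients are polynomials in $x$ and $y$, because
$$(p\cdot e_a)\sin\beta=x\sin(\beta-a)+y\sin a. \tag{2.2}$$
At first order in $p$, Equation (2.1) reads $e_\theta=\varphi_1(0)e_{\beta-\varepsilon}+\varphi_2(0)e_\delta$. Thus
$$\varphi_1(0)=\frac{\sin(\delta-\theta)}{\sin(\delta+\varepsilon-\beta)}>0 .$$

Each of our four classes of functions is a ring, stable under invertible linear changes of variables. Algebraic functions and D-algebraic functions form fields. See [23] and [1, Sec. 6.1] for these closure properties. Since our transforms are real at negative arguments, it makes no difference whether their equations have real or complex coefficients.

### 2.2. The angles

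By (1.1), the numbers $\delta-\theta$ and $\varepsilon+\theta-\beta$ lie in $(0,\pi)$, and so does their sum $\delta+\varepsilon-\beta$. Now
$$\beta\alpha_1=\varepsilon+(\varepsilon+\theta-\beta)-\pi,\qquad \beta\alpha_2=\delta+(\delta-\theta)-\pi,\qquad \beta(1-\alpha)=\pi-(\delta+\varepsilon-\beta).$$
Therefore
$$|\alpha_1|<\frac\pi\beta,\qquad|\alpha_2|<\frac\pi\beta,\qquad 0<1-\alpha<\frac\pi\beta. \tag{2.3}$$
Condition (1.1) also gives $|\theta|<\pi$ and $|\beta-\theta|<\pi$. We set
$$a_1=\beta(\alpha_1-1),\qquad a_2=\beta\alpha_2,\qquad\text{so that}\qquad a_1+a_2=2\beta(\alpha-1). \tag{2.4}$$

**Remark.** In [2], Condition $\mathcal A(\Gamma_+)$ appears in the form
$$\alpha\in-\mathbb N_0+\tfrac\pi\beta\mathbb Z\qquad\text{or}\qquad\{\alpha_1,\alpha_2\}\subset\mathbb Z\cup\left(-\mathbb N+\tfrac\pi\beta\mathbb Z\right),$$
where $\mathbb N=\mathbb N_0\setminus\{0\}$. The two forms agree. Indeed, if $n,k$ are integers with $|n+k\pi/\beta|<\pi/\beta$, then $n<0$ forces $k\ge0$, and $k>0$ forces $n<0$. By (2.3), this applies to $\alpha_1$, to $\alpha_2$ and to the negative number $\alpha-1$.

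### 2.3. Main results

Throughout, $y$ and $z$ are related by
$$y=\cos(\beta-\theta)-\cos z. \tag{2.5}$$
Let $y^\pm=\cos(\beta-\theta)\pm1$, and note that $y^+>0$. The map (2.5) sends the strip $|\Re z|<\pi$ onto $\mathbb C\setminus[y^+,\infty)$, and identifies only $z$ with $-z$. An even meromorphic function of $z$ thus defines a meromorphic function of $y$ on this cut plane. One example is
$$w(y)=\cos\frac{\pi z}\beta={}_2F_1\!\left(-\frac\pi\beta,\frac\pi\beta;\frac12;\frac{y-y^-}2\right).$$

Let $S$ be the double sine function defined in Section 4, and put
$$f(z)=\frac{S(z+a_1)\,S(z+a_2)}{S(z-a_1)\,S(z-a_2)}. \tag{2.6}$$

**Theorem 2.1.** *The function $f$ is even, and $\varphi_1$ extends meromorphically to $\mathbb C\setminus[y^+,\infty)$ by*
$$\varphi_1(y)=\varphi_1(0)\,\frac{f(z)}{f(\beta-\theta)},\qquad |\Re z|<\pi .$$

From this we deduce the next three statements. For $0<\theta<\beta$, they are Theorems 2.2–2.4 of [2].

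**Theorem 2.2.** *For $\beta/\pi\notin\mathbb Q$, the nature of $\varphi_1$ is given by the first row of Table 1.*

**Theorem 2.3.** *For $\beta/\pi\in\mathbb Q$, the nature of $\varphi_1$ is given by the second row of Table 1, and $\varphi_1'/\varphi_1$ is D-finite.*

**Theorem 2.4.** *Under $\mathcal A(\Gamma)$, we have $\varphi_1(y)^m=R_1(y)R_2(w(y))$ for explicit real rational functions $R_1,R_2$. One can take $m=1$ if $\alpha\in\Gamma$, and $m=2$ if $\alpha_1,\alpha_2\in\Gamma$.*

Table 1 then holds for $\varphi_2$, $\varphi$ and $\Phi$ too. Indeed, reflecting the wedge in its bisector preserves (1.1) and $\alpha$, swaps $\alpha_1$ with $\alpha_2$, and swaps $\varphi_1$ with $\varphi_2$. So if $\varphi_1$ lies in one of the four classes, then so does $\varphi_2$, and by (2.1) so do $\varphi$ and $\Phi$.

Conversely, if $\Phi$ lies in one of the classes, then so does $\varphi$. The same holds for $y\mapsto\varphi(x_0,y)$ for all but finitely many $x_0<0$, by specializing the equation in $y$. At $x=x_0$ the coefficient of $\varphi_1$ in (2.1) is a non-zero polynomial, by (2.2). Hence $\varphi_1$ lies in that class.

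## 3. The kernel

The kernel vanishes at $p=e_\theta-e_u$ for every $u\in\mathbb C$. At this point,
$$p\cdot e_a=\cos(\theta-a)-\cos(u-a)=2\sin\frac{u-\theta}2\,\sin\left(\frac{u+\theta}2-a\right). \tag{3.1}$$
In particular, the coordinates of $p$ are
$$x(u)=\cos\theta-\cos u,\qquad y(u)=\cos(\beta-\theta)-\cos(u-\beta).$$
Define two open sets and a closed strip by
$$U_1=\{u:\Re y(u)<0\},\qquad U_2=\{u:\Re x(u)<0\},\qquad \mathcal B=\{u:0\le\Re u\le\beta\}.$$

**Lemma 3.1.** *Every $u\in\mathcal B\setminus\{\theta\}$ lies in $U_1\cup U_2$. It lies in $U_2$ if $\Re u=0$, and in $U_1$ if $\Re u=\beta$. Moreover, the formulas*
$$h(u)=\begin{cases}2\cos\dfrac{u+a_1}2\;\varphi_1(y(u))&\text{for }u\in U_1,\\[2mm] 2\cos\dfrac{u-a_2}2\;\varphi_2(x(u))&\text{for }u\in U_2\end{cases} \tag{3.2}$$
*define a holomorphic function on $U_1\cup U_2$, and $|h(u)|\le Ce^{|\Im u|/2}$ for some constant $C$.*

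*Proof.* Let $u=\xi+iv\in\mathcal B\setminus\{\theta\}$. Taking $a=\xi$ in (2.2) and (3.1) gives
$$x(u)\sin(\beta-\xi)+y(u)\sin\xi=\bigl(\cos(\theta-\xi)-\cosh v\bigr)\sin\beta<0 .$$
Both sines on the left are non-negative. The second vanishes for $\xi=0$ and the first for $\xi=\beta$. This proves the first two claims.

Next, (3.1) gives
$$p\cdot e_{\beta-\varepsilon}=2\sin\frac{u-\theta}2\cos\frac{u+a_1}2,\qquad p\cdot e_\delta=-2\sin\frac{u-\theta}2\cos\frac{u-a_2}2 .$$
On $U_1\cap U_2$ the common factor $\sin\frac{u-\theta}2$ is non-zero, since $x(u)\neq0$. So (2.1) says that the two formulas in (3.2) agree there. The estimate holds because $\varphi_1$ and $\varphi_2$ are bounded. ∎

## 4. The double sine function

For $|\Re z|<\pi+\beta$, let
$$S(z)=\exp\left(\frac12\int_0^\infty r(z,t)\,dt\right),\qquad r(z,t)=\frac z{\pi\beta t^2}-\frac{\sinh zt}{t\,\sinh\pi t\,\sinh\beta t}.$$
We have $r(z,t)=O(1/(1+t^2))$, locally uniformly in $z$. So $S$ is holomorphic and zero-free in this strip, and real for real $z$. In the notation of Ruijsenaars [25], $S(z)$ is the hyperbolic gamma function $G(2\pi,2\beta;iz)$. The properties below are well known, and we prove them for completeness.

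We write $\operatorname{ord}_z$ for the order at $z$, counted negatively at a pole, and we put
$$N(z)=\#\{(j,k)\in\mathbb N_0^2:\ z=(2j+1)\pi+(2k+1)\beta\}.$$

**Lemma 4.1.** *The function $S$ extends meromorphically to $\mathbb C$, and*
$$S(z)S(-z)=1,\qquad\frac{S(z+\beta)}{S(z-\beta)}=2\cos\frac z2,\qquad\frac{S(z+\pi)}{S(z-\pi)}=2\cos\frac{\pi z}{2\beta}. \tag{4.1}$$
*Its zeros and poles are given by*
$$\operatorname{ord}_zS=N(z)-N(-z). \tag{4.2}$$
*Uniformly for bounded real $\xi$ and real $v$ with $|v|\ge1$,*
$$\log|S(\xi+iv)|=\frac{\xi|v|}{4\beta}+O(1). \tag{4.3}$$

*Proof.* The first identity holds because $r$ is odd in $z$. For $c>0$ and $|\Re z|<c$, we have
$$\int_0^\infty\left(\frac1{ct}-\frac{\cosh zt}{\sinh ct}\right)\frac{dt}t=\log\left(2\cos\frac{\pi z}{2c}\right).$$
Indeed, the values at $0$ and the derivatives in $z$ agree, by the classical integrals [12, §3.5]
$$\int_0^\infty\left(\frac1t-\frac1{\sinh t}\right)\frac{dt}t=\log2,\qquad\int_0^\infty\frac{\sinh zt}{\sinh ct}\,dt=\frac\pi{2c}\tan\frac{\pi z}{2c}.$$
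Taking $c=\pi$ and $c=\beta$ gives the second and third identities for $|\Re z|<c$. The second one continues $S$ meromorphically to $\mathbb C$, and all three persist.

By the first identity, it suffices to prove (4.2) and (4.3) for $\Re z\ge0$. Choose $m\in\mathbb N_0$ with $-\beta\le\Re z-2m\beta<\beta$. Then
$$S(z)=S(z-2m\beta)\prod_{k=0}^{m-1}2\cos\frac{z-(2k+1)\beta}2 .$$
The first factor is finite and non-zero. The product runs over exactly those $k\ge0$ for which $(2k+1)\beta\le\Re z$. This gives (4.2).

For $|v|\ge 1$, each cosine contributes $|v|/2+O(1)$ to $\log|S|$. So it remains to prove (4.3) for $|\xi|\le\beta$. There,
$$\Re\,r(\xi+iv,t)=\frac\xi{\pi\beta}\,\frac{1-\cos vt}{t^2}+r(\xi,t)\cos vt .$$
The first term has integral $\xi|v|/(2\beta)$, and the integral of the second is bounded. ∎

For real $c$, consider the even function
$$M_c(z)=S(c+z)S(c-z)=\frac{S(z+c)}{S(z-c)} .$$
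It is holomorphic and zero-free for $|c|+|\Re z|<\pi+\beta$. By (4.1),
$$M_{-c}=\frac1{M_c},\qquad M_c(u-\beta)=2\cos\frac{u-c}2\;M_{c-\beta}(u). \tag{4.4}$$
The function (2.6) is $f=M_{a_1}M_{a_2}$, and is therefore even. In the range of (4.3),
$$\log|M_c(\xi+iv)|=\frac{c|v|}{2\beta}+O(1),\qquad\log|f(\xi+iv)|=(\alpha-1)|v|+O(1). \tag{4.5}$$

## 5. Expression of the Laplace transform

### 5.1. The general formula

*Proof of Theorem 2.1.* We compare $h$ with
$$h_0(u)=M_{\beta\alpha_1}(u)\,M_{\beta\alpha_2}(u-\beta).$$
By (2.3), $h_0$ is holomorphic and zero-free in a neighbourhood of $\mathcal B$. By (4.5), and since $\alpha_1+\alpha_2=2\alpha-1$, its modulus on $\mathcal B$ is at least a positive constant times $e^{(\alpha-1/2)|\Im u|}$. By Lemma 3.1, the quotient $q=h/h_0$ is thus holomorphic near $\mathcal B\setminus\{\theta\}$, and on this set
$$|q(u)|\le C'e^{(1-\alpha)|\Im u|}. \tag{5.1}$$

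Applying (4.4) with $c=-a_1$, and then with $c=a_2$, we find
$$h_0(u)=2\cos\frac{u+a_1}2\;f(u-\beta)=2\cos\frac{u-a_2}2\;\tilde f(u),\qquad\text{where }\tilde f=M_{a_1+\beta}M_{a_2-\beta}.$$
Hence, the point $\theta$ excepted,
$$q(u)=\frac{\varphi_2(x(u))}{\tilde f(u)}\ \text{ near }\Re u=0,\qquad q(u)=\frac{\varphi_1(y(u))}{f(u-\beta)}\ \text{ near }\Re u=\beta .$$
The first expression is invariant under $u\mapsto-u$, and the second under $u\mapsto2\beta-u$. So the rule $q(\pm u+2n\beta)=q(u)$, for $n\in\mathbb Z$, extends $q$ from $\mathcal B\setminus\{\theta\}$ to a $2\beta$-periodic function, holomorphic outside the discrete set $\pm\theta+2\beta\mathbb Z$. The bound (5.1) still holds, so these singularities are removable.

Expand the entire function $q$ as $\sum_{n\in\mathbb Z}q_ne^{i\pi nu/\beta}$. Integrating over a period on the line $\Im u=v$ gives
$$|q_n|\le C'e^{(1-\alpha)|v|+\pi nv/\beta}\qquad\text{for all }v\in\mathbb R .$$
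Since $1-\alpha<\pi/\beta$, this forces $q_n=0$ for $n\neq0$. Thus $q$ is a constant $\kappa$.

Taking $u=\beta+z$ with $z$ purely imaginary, we obtain $\varphi_1(y)=\kappa f(z)$ for $y<y^-$. This identity extends to $\Re y<0$ by analytic continuation. Letting $y\to0$ gives $\kappa f(\beta-\theta)=\varphi_1(0)\neq0$. ∎

### 5.2. Simplifications under the angle conditions

For real $\lambda$, put $C_\lambda(z)=S(z+2\beta\lambda)/S(z)$. The numerator and denominator of (2.6) can be paired in two ways. By (2.4), they give
$$f(z)=C_{\alpha-1}(z-a_1)\,C_{\alpha-1}(z-a_2)=C_{\alpha_1-1}(z-a_1)\,C_{\alpha_2}(z-a_2). \tag{5.2}$$
These two pairings are the origin of the two alternatives in $\mathcal A(G)$. Indeed, if $\lambda=n+k\pi/\beta$ with $n,k\in\mathbb Z$, then iterating (4.1) yields
$$C_\lambda(z)=\pm\prod_{j=0}^{n-1}2\cos\frac{z+(2j+1)\beta}2\ \prod_{j=0}^{k-1}2\cos\frac{\pi\bigl(z+(2j+1)\pi\bigr)}{2\beta}. \tag{5.3}$$
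Here and below, $\prod_{j=0}^{n-1}$ stands for $1/\prod_{j=n}^{-1}$ when $n<0$.

*Proof of Theorem 2.4.* For $\lambda=n+k\pi/\beta$ and real $c$, Equation (5.3) gives
$$\frac{M_{c+2\beta\lambda}(z)}{M_c(z)}=C_\lambda(c+z)\,C_\lambda(c-z)=2^{n+k}F_{\lambda,c}(y),$$
where
$$F_{\lambda,c}(y)=\prod_{j=0}^{n-1}\Bigl(\cos(\beta-\theta)-y+\cos\bigl(c+(2j+1)\beta\bigr)\Bigr)\prod_{j=0}^{k-1}\Bigl(w(y)+\cos\frac{\pi(c+(2j+1)\pi)}\beta\Bigr).$$
If $\lambda$ has several representations $(n,k)$, any of them may be used. Now $f=M_{a_2}/M_{-a_1}$ and $f^2=(M_{a_1}/M_{-a_1})(M_{a_2}/M_{-a_2})$. So, up to real constants fixed by the value $\varphi_1(0)$,
$$\varphi_1\propto F_{\alpha-1,-a_1}\ \text{ if }\alpha\in\Gamma,\qquad\quad\varphi_1^2\propto F_{\alpha_1-1,-a_1}\,F_{\alpha_2,-a_2}\ \text{ if }\alpha_1,\alpha_2\in\Gamma. \tag{5.4}$$
Both expressions have the required form. ∎

**Proposition 5.1.** *The transform $\varphi_1$ is*

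1. *D-algebraic if $\mathcal A(\Gamma)$ holds, and algebraic if in addition $\beta/\pi\in\mathbb Q$;*
2. *D-finite if $\mathcal A(\Gamma_+)$ holds;*
3. *algebraic if $\mathcal A(\mathbb Z)$ holds;*
4. *rational if $\alpha\in\mathbb Z$.*

*Proof.* View $z$ locally as a function of $y$. The operator
$$\frac{d^2}{dz^2}=\sin^2z\,\frac{d^2}{dy^2}+\cos z\,\frac d{dy}$$
has polynomial coefficients in $y$. Hence $z$ and all the exponentials $e^{i\omega z}$ are D-finite in $y$. By (2.5), $e^{i\omega z}$ is algebraic when $\omega\in\mathbb Q$.

Let $W=e^{i\pi z/(2\beta)}$. Under $\mathcal A(\Gamma)$, Equations (5.2) and (5.3) express $f$ as a rational function of $W$ whose coefficients lie in $\mathbb C(e^{iz/2})$, and are thus algebraic in $y$. This gives (1). Under $\mathcal A(\Gamma_+)$ we can take $k\ge0$ in both factors, so that $f$ is a Laurent polynomial in $W$. This gives (2). Under $\mathcal A(\mathbb Z)$ we can take $k=0$, so that $W$ does not occur. This gives (3). Finally, (4) is the first formula of (5.4) with $k=0$. ∎

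### 5.3. Examples

The formulas above recover the classical cases.

- **The Dieker–Moriarty case [4].** If $\alpha\in-\mathbb N_0$, then $1/\varphi_1$ is a polynomial of degree $1-\alpha$.
- **The case $\delta=\varepsilon=\beta$.** Here $\alpha-1=1-\pi/\beta$ and $-a_1=\pi-\theta$. Then (5.4) gives $\varphi_1(y)\propto y/(w(y)-w(0))$, as in [10].
- **The case $\alpha_1=\alpha_2=0$.** Here $f(z)=S(z-\beta)/S(z+\beta)=1/(2\cos\frac z2)$. So $\varphi_1(y)\propto(y^+-y)^{-1/2}$, as in [2]. Harrison's model [15], which has $\theta=0$, is now included.

## 6. Poles and necessary conditions

When the angle condition fails, one of the two denominators in (2.6) creates a progression of poles that neither numerator can cancel.

**Lemma 6.1.** *Let $G$ be $\Gamma_+$ or $\Gamma$, and suppose that $\mathcal A(G)$ fails. Choose $l\in\{1,2\}$ with $\alpha_l\notin G$, and put $z_n=a_l+\pi+(2n+1)\beta$ for $n\in\mathbb Z$. Then, for large positive $n$,*
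$$\operatorname{ord}_{z_n}f\le-N\bigl(\pi+(2n+1)\beta\bigr)\le-1 .$$
*If $G=\Gamma$, then also $\operatorname{ord}_{z_n}f\ge0$ for large negative $n$.*

*Proof.* By (4.2),
$$\operatorname{ord}_{z_n}f=\sum_{m=1}^2\Bigl(N(z_n+a_m)-N(z_n-a_m)+N(a_m-z_n)-N(-z_n-a_m)\Bigr).$$
Modulo $\mathbb Z$, the number $\lambda_m=(a_l+a_m)/(2\beta)$ equals $\alpha_l$ or $\alpha$, by (2.4). Hence $\lambda_m\notin G$.

If $N(z_n+a_m)$ were non-zero, we would have $\lambda_m\in\Gamma_+\subset G$. So the first term always vanishes. The last two vanish for large positive $n$, and the first claim follows since $z_n-a_l=\pi+(2n+1)\beta$.

Similarly, $N(-z_n-a_m)\ne0$ would imply $\lambda_m\in\Gamma$. So if $G=\Gamma$ and $n$ is large and negative, only the third term can be non-zero. ∎

Let $K$ be the field of $2\pi$-periodic meromorphic functions on $\mathbb C$. It contains $y$ and $\sin z$, and $\frac d{dy}=\frac1{\sin z}\frac d{dz}$. By Theorem 2.1, a non-trivial linear (or polynomial) differential equation for $\varphi_1$ over $\mathbb C(y)$ therefore gives one for $f$ over $K$.

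**Proposition 6.2.**

1. *If $\varphi_1$ is D-finite, then $\mathcal A(\Gamma_+)$ holds.*
2. *If $\varphi_1$ is algebraic and $\beta/\pi\notin\mathbb Q$, then $\mathcal A(\mathbb Z)$ holds.*
3. *If $\varphi_1$ is rational, then $\alpha\in-\mathbb N_0$.*

*Proof.* (1) The translates $f(z+2\pi m)$, for $m\in\mathbb Z$, all satisfy the same linear differential equation over $K$. They thus span a finite-dimensional complex vector space. The elements of a basis have finitely many poles in $[0,2\pi]$. Consequently, the real poles of $f$ have bounded orders and fall into finitely many classes modulo $2\pi$.

Suppose that $\mathcal A(\Gamma_+)$ fails, and consider the poles $z_n$ of Lemma 6.1. If $\beta/\pi\notin\mathbb Q$, they are pairwise distinct modulo $2\pi$. If $\beta/\pi$ is rational with denominator $d$, their orders are unbounded, because $N(\pi+(2n+1)\beta)=1+\lfloor n/d\rfloor$ for $n\ge0$. Both cases give a contradiction.

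For the other two points, take $z=iv$ in (4.5). This shows that the ratio $|\varphi_1(y)|/|y|^{\alpha-1}$ stays between two positive constants as $y\to-\infty$.

(2) The Puiseux expansion at infinity shows that $\alpha\in\mathbb Q$, and $\mathcal A(\Gamma_+)$ holds by (1). If $\alpha\in\Gamma_+$, then $\alpha\in\Gamma_+\cap\mathbb Q=\mathbb Z$. Otherwise $\alpha_m=n_m+k_m\pi/\beta$ for $m=1,2$, with $n_m\in\mathbb Z$ and $k_m\in\mathbb N_0$. Since $\alpha_1+\alpha_2=2\alpha-1$ is rational, $k_1+k_2=0$, and so $k_1=k_2=0$.

(3) The exponent $\alpha-1$ must be an integer, and it is negative by (2.3). ∎

## 7. Differential transcendence

Let $g=f'/f$. By (4.1),
$$g(z+2\beta)=g(z)+b(z),\qquad b(z)=\frac12\sum_{m=1}^2\left(\tan\frac{z+\beta-a_m}2-\tan\frac{z+\beta+a_m}2\right). \tag{7.1}$$
Note that $b\in\mathbb C(e^{iz})\subset K$.

The next proof uses the minimal equation argument that goes back to Hölder's theorem on the Gamma function [18]. The linear relation it produces is a special case of the Galoisian criteria of [13, 14]. For the double sine function with a non-real ratio of periods, see Kato [19].

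**Proposition 7.1.** *If $\beta/\pi\notin\mathbb Q$ and $\varphi_1$ is D-algebraic, then $\mathcal A(\Gamma)$ holds.*

*Proof.* The field $K(f,f',\dots)$ has finite transcendence degree over $K$. So for some $s$, there is a non-zero $P\in K[X_0,\dots,X_s]$ such that
$$P[g]:=P(g,g',\dots,g^{(s)})=0 .$$
Order the monomials by total degree, and then lexicographically. Choose $P$ with the smallest possible leading monomial, and with leading coefficient $1$. It is not constant.

Let $\tau$ be the ring endomorphism of $K[X_0,\dots,X_s]$ that replaces $z$ by $z+2\beta$ in the coefficients, and $X_j$ by $X_j+b^{(j)}$. By (7.1), every polynomial $Q$ satisfies
$$(\tau Q)[g](z)=Q[g](z+2\beta).$$
Hence $(\tau P-P)[g]=0$. All monomials of $\tau P-P$ are smaller than the leading monomial of $P$, so $\tau P=P$.

The map $\tau$ commutes with each $\partial/\partial X_j$. Differentiate $P$ exactly $\deg P-1$ times, choosing the variables so that its leading monomial survives. This gives a polynomial of degree one fixed by $\tau$:
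$$Q=c+c_0X_0+\dots+c_tX_t,\qquad c,c_0,\dots,c_t\in K,\quad c_t\neq0 .$$
Since $\tau Q=Q$, each $c_j$ has both periods $2\pi$ and $2\beta$, and is therefore constant. For the same reason, the function $Q[g]$ is $2\beta$-periodic.

Suppose that $\mathcal A(\Gamma)$ fails, and take the points $z_n=z_0+2n\beta$ of Lemma 6.1. They are real and pairwise distinct modulo $2\pi$, so $c$ is holomorphic at $z_n$ for large $|n|$. The poles of $g$ are simple, with residues equal to the orders of $f$. Hence, for large $|n|$, the coefficient of $(z-z_n)^{-t-1}$ in the Laurent expansion of $Q[g]$ at $z_n$ is
$$(-1)^t\,t!\,c_t\operatorname{ord}_{z_n}f .$$
By periodicity, this number is independent of $n$. But by Lemma 6.1, $\operatorname{ord}_{z_n}f$ is negative as $n\to+\infty$ and non-negative as $n\to-\infty$. This is a contradiction. ∎

Propositions 5.1, 6.2 and 7.1 together prove Theorem 2.2.

## 8. When $\beta\in\pi\mathbb Q$

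*Proof of Theorem 2.3.* Here $\Gamma_+=\Gamma$. So Propositions 5.1 and 6.2 already give the criteria for $\varphi_1$ to be D-finite, algebraic or rational. It remains to show that $\varphi_1'/\varphi_1$ is D-finite, which implies that $\varphi_1$ is D-algebraic. (For the D-algebraicity of $S$ itself in this case, see [20]. For related uses of $S$ in probability, see [22].)

Write $\beta/\pi=n/d$ and $T=2\pi n=2\beta d$. By (7.1),
$$g(z+T)=g(z)+T\rho(z),\qquad\text{where}\quad\rho(z)=\frac1T\sum_{j=0}^{d-1}b(z+2j\beta)\in\mathbb C(e^{iz}).$$
Thus $\rho_0=g-z\rho$ is $T$-periodic. It is therefore a meromorphic function of $\zeta=e^{iz/n}\in\mathbb C^*$.

By (4.5), the harmonic function $\log|f(\xi+iv)|-(\alpha-1)|v|$ is bounded for $-1<\xi<T+1$ and $|v|>1$. Its gradient, and hence $g$, is then bounded for $0\le\xi\le T$ and $|v|\ge2$. The function $\rho$ is also bounded there, by (7.1). So $\rho_0=O\bigl(\bigl|\log|\zeta|\bigr|\bigr)$ as $\zeta$ tends to $0$ or $\infty$, and $\rho_0$ is rational in $\zeta$. Finally,
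$$\frac{\varphi_1'(y)}{\varphi_1(y)}=\frac{g(z)}{\sin z}=\frac{\rho_0}{\sin z}+z\,\frac\rho{\sin z}.$$
The two fractions on the right are algebraic in $y$, and $z$ is D-finite in $y$. Hence $\varphi_1'/\varphi_1$ is D-finite. ∎
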